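\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CI}{\mathbb{C}_\infty}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\un}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Gamma and zeta values at $p$-adic arguments]{Algebraic independence of Goss zeta values at $p$-adic exponents over the arithmetic gamma values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Goss zeta function of $\FF_q[\theta]$ at the points $(x,y)$ with $x$ algebraic and $y\in\ZZ_p$. Outside one countable set of exponents $y$, its values satisfy only the Frobenius relations, even over the field generated by all Carlitz zeta values and all values of the arithmetic gamma function on $\ZZ_p$. We also prove algebraic independence for explicit uncountable families of exponents.
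\end{abstract}

\maketitle

\section{Introduction}

The arithmetic gamma function and the zeta function of $\FF_q[\theta]$ both depend on a $p$-adic variable. Chang, Papanikolas, Thakur and Yu \cite{CPTY10} found all algebraic relations between their values when this variable is a fraction for the first function and a positive integer for the second. In this paper we let it run over all of $\ZZ_p$ for the gamma function, and over all but countably many elements of $\ZZ_p$ for the zeta function. General references for the two functions are \cite{G96,T04}.

Let $q$ be a power of a prime $p$. Put $A=\FF_q[\theta]$, $k=\FF_q(\theta)$ and $k_\infty=\FF_q((1/\theta))$. Let $\CI$ be the completion of an algebraic closure of $k_\infty$, and let $\bar k$ be the algebraic closure of $k$ in $\CI$. The gamma values are
\[
y!=\prod_{l\ge1}\overline{D_l}^{\,y_l},\qquad
\overline{D_l}=\prod_{j=0}^{l-1}\bigl(1-\theta^{q^j-q^l}\bigr),
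\]
where $y=\sum y_lq^l\in\ZZ_p$ and $0\le y_l<q$. Write $A_{+,d}$ for the set of monic polynomials of degree $d$, and $\un a=a/\theta^d$ for $a\in A_{+,d}$. Goss's zeta function is
\[
\zeta(x,y)=\sum_{d\ge0}x^{-d}\sum_{a\in A_{+,d}}\un a^{-y},
\qquad (x,y)\in\CI^\times\times\ZZ_p .
\]
The Carlitz zeta values are $\zeta_C(n)=\zeta(\theta^n,n)$ for $n\in\NN$. At every point one has the \emph{Frobenius relation}
\begin{equation}\label{frob}
\zeta(x^p,py)=\zeta(x,y)^p .
\end{equation}

The transcendence of $\zeta_C(n)$ is due to Yu \cite{Y91}. That of gamma values is due to Thakur \cite{T96}, Allouche \cite{Al96}, and Mend\`es France and Yao \cite{MFY97}. With the theory of $t$-motives developed in \cite{ABP04,P08}, Chang and Yu \cite{CY07} determined the relations among the $\zeta_C(n)$. Now let $E_{w,\ell}$ be the field generated over $\bar k$ by the Carlitz period $\tilde\pi$, by $\zeta_C(1),\dots,\zeta_C(w)$, and by the $(c/(1-q^\ell))!$ with $1\le c\le q^\ell-2$. The main result of \cite{CPTY10}, its Theorem~4.2.2, is
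\begin{equation}\label{cpty}
\operatorname{tr.deg}_{\bar k}E_{w,\ell}
=w-\Bigl\lfloor\frac wp\Bigr\rfloor-\Bigl\lfloor\frac w{q-1}\Bigr\rfloor
+\Bigl\lfloor\frac w{p(q-1)}\Bigr\rfloor+\ell .
\end{equation}
Later work treats geometric and two-variable gamma values \cite{CPY10,We22}, $v$-adic gamma values \cite{CWY24}, multizeta values \cite{L26} and polygamma values \cite{H26}. The closest generalization of \eqref{cpty} is by Harada and Matsuzuki \cite{HM24}, who adjoin multizeta values and hyperderivatives. In these results the zeta exponents are integers, and the values are studied as periods. For general $y$ much is known about the location of the zeros of $\zeta(x,y)$ \cite{W96,S98,KU23}. However, we know of no period interpretation, and of no algebraic independence theorem, for the values with $y\notin\ZZ$.

Our main result (Theorem~\ref{main}) is the following. \emph{There is a countable set $\Xi$, with $\ZZ\subset\Xi\subset\ZZ_p$, such that the values
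\[
\zeta(x,y),\qquad x\in\bar k^\times,\quad y\in\ZZ_p^\times\setminus\Xi,
\]
are algebraically independent over the field generated over $\bar k$ by all $y!$ with $y\in\ZZ_p$ and all $\zeta(x,y)$ with $x\in\bar k^\times$, $y\in\Xi$.} The restriction to units only removes the relations \eqref{frob}. A single set $\Xi$ serves for all tuples, and no independence is assumed among the exponents, or between them and the arguments of the gamma function. For instance $y$, $1-y$ and $y^2$ may occur together on both sides. In particular, each new Frobenius class of zeta values with exponent outside $\Xi$ raises \eqref{cpty} by one (Corollary~\ref{degree}).

We also give explicit exponents (Theorem~\ref{explicit}). They are defined by a condition on runs of zero digits which almost every $p$-adic integer satisfies. For example, the values
\[
\zeta\Bigl(x,-\sum_{l\in S}p^{l^2}\Bigr),\qquad x\in\bar k^\times,\quad 0\in S\subset\ZZ_{\ge0},\quad S\text{ infinite},
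\]
are algebraically independent over every $E_{w,\ell}$.

Infinitely many exceptional exponents are unavoidable, since $\zeta(x,-n)\in\bar k$ for $x\in\bar k^\times$ and $n\ge0$. The natural conjecture is that one can take $\Xi=\ZZ$. We do not prove this. In particular we prove nothing about an individual exponent in $\QQ\setminus\ZZ$.

The proof of the main theorem does not use $t$-motives. A zeta value is the total mass of a distribution on the group of one-units. When the exponent is changed in its high digits, the other moments of this distribution appear as Taylor coefficients. Some of these moments behave like first derivatives, and we prove that they are linearly independent (Theorem~\ref{jacobian}). It follows that the arguments in a minimal relation form an isolated solution of one of countably many systems of equations. The opposition between isolated solutions and derivations is modelled on the work of Kirby \cite{K10} and of Bays, Kirby and Wilkie \cite{BKW10} on the exponential function. For the explicit exponents we add a Liouville argument, which relies on \cite{CPTY10}.

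\section{Zeta values and distributions}

\subsection{Notations.}

\subsubsection{Symbols.}${}$
\\ $\NN:=$ the set of positive integers.
\\ $\varpi:=1/\theta$.
\\ $\ord,\ |\cdot|:=$ the valuation and absolute value of $\CI$, with $\ord\varpi=1$.
\\ $U:=1+z\FF_q[[z]]$, a multiplicative $\ZZ_p$-module.
\\ $U_N:=1+z^N\FF_q[[z]]$, for $N\in\NN$.
\\ $a^*:=z^da(1/z)\in U$ for $a\in A_{+,d}$, so that $\un a=a^*(\varpi)$.
\\ $[x^c]f:=$ the coefficient of $x^c$ in a power series $f$.

\subsubsection{Normalization.} We work with
\[
Z(T,s):=\zeta(1/T,-s)=\sum_{d\ge0}S_d(s)T^d,\qquad S_d(s):=\sum_{a\in A_{+,d}}\un a^s .
\]
The symbols $O(\cdot)$ and $o(\cdot)$ refer to absolute values.

\subsection{Power sums}
The following estimate is the standard one behind the convergence of $Z$ (cf.\ \cite[Ch.~8]{G96}).

\begin{lemma}\label{power}
Let $0\le h<d$ and $s\in\ZZ_p$. Let $\phi:A_{+,d}\to\FF_q$ be a polynomial of total degree at most $(q-1)h$ in the $d$ non-leading coefficients. Then
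\[
\ord\sum_{a\in A_{+,d}}\phi(a)\un a^s\ge q^{d-h-1}.
\]
The sum is zero if $s$ is an integer with $0\le s<q^{d-h-1}$.
\end{lemma}

\begin{proof}
Modulo $\varpi^{q^{d-h-1}}$ the sum depends only on $s$ modulo $q^{d-h-1}$, so it suffices to prove the last assertion. If $s_l$ are the base $q$ digits of $s$, then $\un a^s=\prod_{l<d-h-1}a^*(\varpi^{q^l})^{s_l}$. The summand therefore has degree at most $(q-1)(d-1)$ in the coefficients of $a$. A polynomial of degree less than $(q-1)d$ sums to zero over $\FF_q^d$.
\end{proof}

If $\phi(a)$ depends only on $a^*$ modulo $U_N$, the lemma applies with $h=N-1$.

\subsection{The distribution attached to a zeta value}
By Lemma~\ref{power}, the series
\[
\mu_N(T,s):=\sum_{d\ge0}T^d\sum_{a\in A_{+,d}}\un a^s\,[a^*]
\]
converges in the group algebra $\CI[U/U_N]$. For fixed $T$ and $N$ it is bounded uniformly in $s$. These elements are compatible as $N$ varies, and $\mu_1(T,s)=Z(T,s)$. For $u\in U$ let $\mu_N(T,s;u)$ be the coefficient of the class of $u$.

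\begin{lemma}\label{shift}
Fix $T\in\CI^\times$ and $N\in\NN$. Uniformly for $s,\epsilon\in\ZZ_p$, $u\in U$ and powers $P$ of $p$,
\[
\mu_N(T,s+P\epsilon;u)=u(\varpi)^{P\epsilon}\mu_N(T,s;u)+O(\varpi^{(N-1)P}).
\]
\end{lemma}

\begin{proof}
The coefficient of $T^d$ in the difference is
\[
\sum_{a\in A_{+,d},\ a^*\in uU_N}\un a^s\bigl(\un a^{P\epsilon}-u(\varpi)^{P\epsilon}\bigr).
\]
It has order at least $NP$. For $d\ge N$ it also has order at least $q^{d-N}$ by Lemma~\ref{power}, and hence at least $(N-1)P+q^{d-N}/N$.
\end{proof}

\begin{lemma}\label{nonzero}
For $T\in\CI^\times$ and $s\in\ZZ_p$, we have $\mu_N(T,s)\ne0$ for all large $N$.
\end{lemma}

\begin{proof}
Consider $\mu_N(T,s;1+z^{N-1})$. No polynomial of degree less than $N-1$ contributes. Exactly one of degree $N-1$ does, and it gives a term of absolute value $|T|^{N-1}$. For $d\ge N$ the coefficient of $T^d$ is a sum of $q^{d-N+1}$ terms which are congruent modulo $\varpi^N$. Together with Lemma~\ref{power}, this shows that its order is at least $\max(N,q^{d-N})$. So the term of degree $N-1$ dominates when $N$ is large.
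\end{proof}

\section{Variation of gamma and zeta values}

\subsection{Gamma monomials close to $1$}
For a bounded sequence of integers $\bd=(\delta_l)_{l\ge1}$ put
\[
g(\bd):=\prod_{l\ge1}\overline{D_l}^{\,\delta_l},\qquad
W(\bd):=\min_l\,q^l|\delta_l|_p^{-1},
\]
with $W(0)=\infty$. Every Laurent monomial in gamma values is some $g(\bd)$, where $\bd$ is an integer combination of the digit sequences of the arguments.

\begin{lemma}\label{gamma}
Let $l_0\ge1$, and suppose that $\delta_l=0$ for $l<l_0$. Let $W$ be a power of $p$ with $q^{l_0}\le W\le W(\bd)$. Up to terms of order at least $5W/4$,
\[
g(\bd)=1-\varpi^W\Bigl(\alpha\sum_{t=1}^{l_0}\theta^{W/q^t}+\beta+\gamma\Bigr),
\]
where $\alpha,\gamma\in\FF_p$, $\beta\in\theta\FF_p[\theta]$ and $\deg\beta\le W/q^{l_0}$. Moreover $(\alpha,\beta)\ne(0,0)$ exactly when $W=W(\bd)$. In particular $\ord(g(\bd)-1)\ge W(\bd)/2$.
\end{lemma}

\begin{proof}
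For $\delta_l\ne0$ write $\delta_lq^l=\delta_l'W_l$, with $W_l$ a power of $p$ and $p\nmid\delta_l'$. Then
\[
\overline{D_l}^{\,\delta_l}=\prod_{t=1}^l\bigl(1-\varpi^{W_l(1-q^{-t})}\bigr)^{\delta_l'} .
\]
Expand the product of these over $l$. An exponent $W_l(1-q^{-t})$ with $W_l>W$ is either equal to $W$ (possible only for $q=2$) or at least $5W/4$. The same holds for any sum of two or more exponents $W_l(1-q^{-t})$ with $W_l\ge W$. These terms give $\gamma$ and the error.

Let $I=\{l:W_l=W\}$. The remaining terms, apart from $1$, are
\[
-\varpi^W\sum_{t\ge1}\Bigl(\sum_{l\in I,\ l\ge t}\delta_l'\Bigr)\theta^{W/q^t}.
\]
For $t\le l_0$ the inner sum is $\alpha:=\sum_{l\in I}\delta_l'$, and the terms with $t>l_0$ form $\beta$. If $I$ is empty, both vanish. Otherwise the inner sum is nonzero in $\FF_p$ for $t=\max I$.
\end{proof}

\subsection{Character sums}
Define continuous homomorphisms $\lambda_r:U\to\FF_q$ by $-zu'/u=\sum_{r\ge1}\lambda_r(u)z^r$. Thus $\lambda_r(a^*)$ is the sum of the $r$-th powers of the roots of $a$. The series
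\[
Z_r(T,s):=\sum_{d\ge0}S_{d,r}(s)T^d,\qquad
S_{d,r}(s):=\sum_{a\in A_{+,d}}\lambda_r(a^*)\un a^s,
\]
will play the role of derivatives of $Z$. If $r\le q^h$, then $\lambda_r(u)$ is the coefficient of $z^r$ in $-zu'\prod_{l<h}u(z^{q^l})^{q-1}$. So Lemma~\ref{power} gives
\begin{equation}\label{decay}
\ord S_{d,r}(s)\ge q^{d-h-2}\qquad(r\le q^h,\ d\ge h+2).
\end{equation}
For $e\ge0$ put $f_e(x)=\prod_{0\le l<e}(1-\varpi x^{q^l})^s$. Unique factorization in $A$ gives the identity of formal power series
\begin{equation}\label{euler}
Z_r(T,s)=Z(T,s)\sum_{e\ge1}\tau_e(r,s)T^e,
\end{equation}
where, with $v$ running over monic irreducible polynomials,
\[
\tau_e(r,s):=\sum_{\deg v\mid e}\lambda_r(v^*)\un v^{se/\deg v}
=\sum_{x\in\FF_{q^e}^\times}x^rf_e(x).
\]

A \emph{word} is a finitely supported family $\bw=(w_l)_{l\in\ZZ}$ of non-negative integers. Its weight, value and coefficient are
\[
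|\bw|=\sum_lw_l,\qquad \val\bw=\sum_lw_lq^l,\qquad
C_s(\bw)=(-\varpi)^{|\bw|}\prod_l\binom s{w_l}.
\]
Expanding $f_e$ and summing over $x$, we get
\begin{equation}\label{tau}
\tau_e(r,s)=-\sum_{\bw}C_s(\bw),
\end{equation}
where $\bw$ runs over the words supported in $[0,e)$ for which $q^e-1$ divides $r+\val\bw$.

The highest position $l$ of a nonzero word satisfies $q^l\le\val\bw\le|\bw|q^l$. By induction on the weight, there are only finitely many words of given weight and value. Hence for $c\in\ZZ[1/q]$ and $e\in\ZZ\cup\{\infty\}$ we may define
\[
G_s(c;e):=\sum_{\substack{\val\bw=c\\ w_l=0\text{ for }l\ge e}}C_s(\bw),\qquad G_s(c):=G_s(c;\infty).
\]
Note that $G_s(0;e)=1$, and that $G_s(c;e)=0$ for $c<0$.

\begin{lemma}\label{separate}
If $s\ne s'$, then $G_s(c)\ne G_{s'}(c)$ for some $c\in\NN$.
\end{lemma}

\begin{proof}
Write $s'-s=c\epsilon$, with $c$ a power of $p$ and $\epsilon\in\ZZ_p^\times$. Modulo $p$ we have $\binom{s'}j=\binom sj$ for $j<c$, and $\binom{s'}c=\binom sc+\epsilon$. Among the words of value $c$ and weight at most $c$, only the one with $w_0=c$ has an entry $\ge c$. So $G_{s'}(c)-G_s(c)$ has order exactly $c$.
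\end{proof}

\begin{lemma}\label{limit}
Fix $K\ge0$ and $b,c_1,\dots,c_K\in\NN$. For large $E\in\NN$ put $D=\lfloor E/(K+1)\rfloor$ and
\[
r(E)=bq^E-1-\sum_{h=1}^Kc_hq^{hD}.
\]
Then for every $e\in\ZZ$ and $s\in\ZZ_p$,
\[
\lim_{E\to\infty}\tau_{E+e}(r(E),s)=-G_s(c_1)\cdots G_s(c_K)\,G_s(q^e-b;e).
\]
\end{lemma}

\begin{proof}
Work modulo $\varpi^N$, so that only words of weight less than $N$ matter. For such a word, supported in $[0,E+e)$, the condition in \eqref{tau} reads
\[
bq^E+\val\bw+J=Jq^{E+e}+\sum_hc_hq^{hD}+1,
\]
where $J\ge1$ is an integer bounded independently of $E$. Each side is a sum of a bounded number of powers of $q$. Suppose that the exponents which occur leave a gap longer than a suitable constant. Then the terms below the gap have the same sum on both sides, because the difference is divisible by a power of $q$ exceeding its absolute value.

The equation thus splits into equations involving clusters of exponents of bounded diameter, and each cluster contains an exponent from the right side. For large $E$ it follows that $\bw=\bw_0+\dots+\bw_{K+1}$, with the summands supported within a bounded distance of $0,D,\dots,KD,E$ respectively, and that
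\[
\val\bw_0+J=1,\qquad \val\bw_h=c_hq^{hD}\ \ (1\le h\le K),\qquad
\val\bw_{K+1}=q^E(Jq^e-b).
\]
The first equation forces $J=1$ and $\bw_0=0$. Conversely, for large $E$, words $\bw_1,\dots,\bw_{K+1}$ of weight less than $N$ with these values have disjoint supports in $[0,\infty)$. Their sum occurs in \eqref{tau} provided $\bw_{K+1}$ is supported below $E+e$. Finally, $C_s$ is invariant under shifts and multiplicative on words with disjoint supports.
\end{proof}

\begin{lemma}\label{sieve}
We have $\ord\tau_e(r,s)\ge e-1-\log_qr$. Moreover, let $N\in\NN$ and $\Lambda_E=\operatorname{lcm}(q-1,\dots,q^E-1)$. If $E$ is large in terms of $N$, then every residue class modulo $\Lambda_E$ contains an $r\in\NN$ such that $\ord\tau_e(r,s)\ge N$ for all $e>E$ and all $s$.
\end{lemma}

\begin{proof}
A positive multiple of $q^e-1$ has base $q$ digit sum at least $e(q-1)$. Digit sums are subadditive, so every word in \eqref{tau} has weight at least $(q-1)(e-1-\log_qr)$. This proves the first assertion.

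By \eqref{tau}, we have $\ord\tau_e(r,s)\ge N$ for all $s$ unless $r$ lies in one of at most $(e+1)^N$ classes modulo $q^e-1$. Let $\Phi_e$ be the cyclotomic polynomial, with $e\ge3$. A prime factor of $\Phi_e(q)$ modulo which $q$ has order less than $e$ divides $e$, and divides $\Phi_e(q)$ only once. So for $e>E\ge2$,
\[
\frac{q^e-1}{\gcd(q^e-1,\Lambda_E)}\ge\frac{\Phi_e(q)}e
\ge\frac{q^{\varphi(e)}}e\prod_{j\ge1}(1-2^{-j})\ge\frac{q^{\varphi(e)}}{4e}.
\]
Consider the first $Y$ positive integers in the given class modulo $\Lambda_E$, and let $Y\to\infty$. By the first assertion, only $e=O(\log Y)$ can exclude any of them. The number excluded is therefore at most
\[
Y\sum_{e>E}4e(e+1)^Nq^{-\varphi(e)}+O\bigl((\log Y)^{N+1}\bigr).
\]
The series converges because $\varphi(e)\ge\sqrt{e/2}$. For large $E$ its sum is less than $1/2$, and some integer survives.
\end{proof}

\subsection{Linear independence of the derivatives}

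\begin{theorem}\label{jacobian}
Let $(T_i,s_i)$, $1\le i\le n$, be distinct points of $\CI^\times\times\ZZ_p$ with $Z(T_i,s_i)\ne0$. Then the sequences $(Z_r(T_i,s_i))_{r\ge1}$ are linearly independent over $\CI$.
\end{theorem}

\begin{proof}
Suppose that $\sum_i\kappa_iZ_r(T_i,s_i)=0$ for all $r$. We may assume that all $\kappa_i\ne0$ and that $\rho:=\max|T_i|=|T_1|$. We claim that there are $\kappa_i'$, with $\kappa_1'\ne0$, such that for all $K\ge0$ and $c_1,\dots,c_K\in\NN$,
\begin{equation}\label{claim}
\sum_{|T_i|=\rho}\kappa_i'\,G_{s_i}(c_1)\cdots G_{s_i}(c_K)\,T_i^E=o(\rho^E)\qquad(E\to\infty).
\end{equation}
Granting this, we group equal $T_i$ and invert a Vandermonde matrix, using consecutive values of $E$. We obtain
\[
\sum_{T_i=T_1}\kappa_i'\,G_{s_i}(c_1)\cdots G_{s_i}(c_K)=0 .
\]
The $s_i$ in this sum are distinct. By Lemma~\ref{separate}, some polynomial in the functions $s\mapsto G_s(c)$ is $1$ at $s_1$ and $0$ at the others. Hence $\kappa_1'=0$, a contradiction. It remains to prove \eqref{claim}.

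\emph{Suppose that $\rho\le1$.} Put $\kappa_i'=\kappa_iZ(T_i,s_i)$ and $\sigma_e(r)=\sum_i\kappa_i'\tau_e(r,s_i)T_i^e$. By Lemma~\ref{sieve} we may evaluate \eqref{euler} at $T_i$, so $\sum_{e\ge1}\sigma_e(r)=0$ for all $r$. The partial sum over $e\le E$ depends only on $r$ modulo $\Lambda_E$. Choosing the representative given by Lemma~\ref{sieve}, we see that this partial sum is $o(\rho^E)$, uniformly in $r$. Subtracting two consecutive partial sums gives $\sigma_E(r)=o(\rho^E)$, uniformly in $r$. Now take $r=r(E)$ and apply Lemma~\ref{limit} with $b=1$ and $e=0$. This yields \eqref{claim}.

\emph{Suppose that $\rho>1$.} For $b\in\NN$ define the formal power series
\[
H_b(T,s)=\sum_{d\ge0}H_{b,d}(s)T^d:=Z(T,s)\sum_{e\ge0}G_s(q^e-b;e)T^e ,
\]
and put $H_{b,d}=0$ for $d<0$. We have $S_l(s)\to0$ as $l\to\infty$, and $|\tau_e|\le1$. So \eqref{euler} and Lemma~\ref{limit} give, for each $d\in\ZZ$,
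\[
\lim_{E\to\infty}S_{E+d,r(E)}(s)=-G_s(c_1)\cdots G_s(c_K)H_{b,d}(s).
\]
Let $b\le q^h$. By \eqref{decay}, $S_{E+d,r(E)}(s)$ has order at least $q^{d-h-2}$ for $d\ge h+2$, and it always has order at least $0$. Taking $K=0$, we get
\begin{equation}\label{Hdecay}
\ord H_{b,d}(s)\ge q^{d-h-2}\qquad(b\le q^h,\ d\ge h+2),
\end{equation}
so $H_b$ is entire in $T$. The same bounds show that for $|T|>1$ the series $\sum_{d\ge-E}S_{E+d,r(E)}(s)T^d$ converges uniformly in $E$. Hence
\[
\lim_{E\to\infty}T^{-E}Z_{r(E)}(T,s)=-G_s(c_1)\cdots G_s(c_K)H_b(T,s)\qquad(|T|>1).
\]
For $|T|\le1$ we have $|Z_r(T,s)|\le1$. Thus \eqref{claim} holds with $\kappa_i'=\kappa_iH_b(T_i,s_i)$, and we need only find $b$ with $H_b(T_1,s_1)\ne0$.

Let $s=s_1$ and $F(x)=\sum_{c\ge0}G_s(c;0)x^c$. Then $F(0)=1$ and $\ord G_s(c;0)\ge c$. Splitting a word into its negative and non-negative positions gives
\[
G_s(q^e-b;e)=[x^{q^e}]\,x^bFf_e\qquad(e\ge0).
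\]
Put $f^\flat=\sum_{b\ge1}x^b\,[x^{qb}](xf_1)$. Since $f_{e+1}(x)=f_1(x)f_e(x^q)$, we have $[x^{q^e}]f^\flat f_e=[x^{q^{e+1}}]xf_{e+1}$. Write $x/F=\sum_{b\ge1}a_bx^b$ and $f^\flat/F=\sum_{b\ge1}a_b'x^b$. Both $a_b$ and $a_b'$ have order at least $b-1$. As formal series in $T$,
\begin{align*}
\sum_{b\ge1}(a_b-Ta_b')H_b(T,s)
&=Z(T,s)\sum_{e\ge0}\bigl(T^e[x^{q^e}]xf_e-T^{e+1}[x^{q^{e+1}}]xf_{e+1}\bigr)\\
&=Z(T,s).
\end{align*}
By \eqref{Hdecay} with $h=\lceil\log_qb\rceil$, and since $|H_{b,d}|\le1$, the double series in $b$ and $d$ on the left converges at $T=T_1$. As $Z(T_1,s_1)\ne0$, some $H_b(T_1,s_1)$ is nonzero.
\end{proof}

\section{Relations between gamma values and Goss zeta values}

\subsection{Minimal relations are isolated}

\subsubsection{Patterns.}
A \emph{pattern} consists of integers $n,m,B\in\NN$, elements $T_1,\dots,T_n$ and $c_1,\dots,c_m$ of $\CI^\times$, and integers $b_{ij}\ge0$ for $1\le i\le n$, $1\le j\le m$. Its parameter space $X$ is the set of tuples
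\[
\xi=(s_1,\dots,s_n;\bd_1,\dots,\bd_m),
\]
where $s_i\in\ZZ_p$, the $\bd_j$ are sequences of integers in $[-B,B]$, and $\bd_1=0$. In the product topology $X$ is compact and metrizable. To $\xi$ we attach the monomials
\[
M_j(\xi)=c_j\,g(\bd_j)\prod_iZ(T_i,s_i)^{b_{ij}}.
\]
We call $\xi$ a \emph{minimal relation} in either of two cases.
\begin{enumerate}
\item[(a)] We have $n=m=b_{11}=1$ and $Z(T_1,s_1)=0$.
\item[(b)] The points $(T_i,s_i)$ are distinct and $Z(T_i,s_i)\ne0$. For each $i$, the integers $b_{i1},\dots,b_{im}$ are not all congruent modulo $p$. We have $\sum_jM_j(\xi)=0$, and up to a scalar this is the only $\FF_p$-linear relation among the $M_j(\xi)$.
\end{enumerate}

\begin{lemma}\label{reduce}
Let $F$ be a subfield of $\CI$, let $(T_i,s_i)$ be finitely many distinct points of $\CI^\times\times\ZZ_p^\times$, and let $y_1,\dots,y_h\in\ZZ_p$. Suppose that $Z(T_1,s_1)$ is algebraic over the field generated over $F$ by the other $Z(T_i,s_i)$ and by $y_1!,\dots,y_h!$. Then there is a minimal relation with the following properties. Its coefficients $c_j$ lie in $F$. Its points are $(T_i^{P_i},P_is_i)$, for powers $P_i$ of $p$ and a set of indices $i$ containing $1$. Each $\bd_j$ is an integer combination of the digit sequences of $y_1,\dots,y_h$.
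\end{lemma}

\begin{proof}
Write $z_i=Z(T_i,s_i)$. If $z_1=0$ we are in case (a). Otherwise consider the ring generated over $F$ by the other values, and choose an $F$-basis of it consisting of monomials in these values. The family of products of a basis element and a power of $z_1$ is linearly dependent. A minimal dependent subfamily involves at least two different powers of $z_1$. It satisfies a relation
\[
\sum_jc_jg(\bd_j)\prod_iz_i^{b_{ij}}=0,\qquad c_j\in F^\times,
\]
which is unique up to a scalar and in which no vanishing $z_i$ occurs.

Divide by $g(\bd_1)$ and by the largest common monomial in the $z_i$. Discard the $z_i$ which no longer occur; $z_1$ is not among them. Let $P_i$ be the largest power of $p$ dividing all of $b_{i1},\dots,b_{im}$, and use $z_i^{P_i}=Z(T_i^{P_i},P_is_i)$. For each $i$, one of the new exponents $b_{ij}/P_i$ is zero and another is prime to $p$. The new points are distinct because the $s_i$ are units. So we are in case (b).
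\end{proof}

\subsubsection{Test functions.}
Fix a pattern. A \emph{test function} is a locally constant map $\phi:\{1,\dots,m\}\times U^n\to A$. Test functions form a countable $A$-algebra. For every large $N$, $\phi(j,\cdot)$ factors through $(U/U_N)^n$ and so defines a linear form on $\CI[U/U_N]^{\otimes n}$. We put
\[
L_\xi(\phi):=\sum_jc_j\,g(\bd_j)\,
\phi\Bigl(j,\ \mu_N(T_1,s_1)^{b_{1j}}\otimes\dots\otimes\mu_N(T_n,s_n)^{b_{nj}}\Bigr).
\]
This is independent of $N$, and $L_\xi(1)=\sum_jM_j(\xi)$. We extend $L_\xi$ linearly to $\CI$-valued functions.

Let $\xi'=(s_i';\bd_j')\in X$ satisfy $s_i'=s_i+P\epsilon_i$, with $P$ a power of $p$ and $\epsilon_i\in\ZZ_p$. Define a function $\eta$ of $j$, and $\FF_q$-valued functions $\psi_l$ of $(u_1,\dots,u_n)\in U^n$, by
\[
\eta(j)=g(\bd_j'-\bd_j),\qquad \prod_iu_i^{\epsilon_i}=\sum_{l\ge0}\psi_lz^l .
\]
Modulo $\varpi^{NP}$, the map $u\mapsto u(\varpi)^{P\epsilon_i}$ is a character of $U/U_N$. Twisting by a character respects products in the group algebra. So Lemma~\ref{shift} gives
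\begin{equation}\label{taylor}
L_{\xi'}(\phi)=L_\xi\Bigl(\phi\,\eta\sum_{l<N}\psi_l^P\varpi^{lP}\Bigr)+O(\varpi^{(N-1)P}),
\end{equation}
with an implied constant depending only on the pattern, $\phi$ and $N$.

We say that $\xi$ is \emph{isolated} if there are finitely many test functions $\phi_1,\dots,\phi_h$ such that $\xi$ is an isolated point of the set
\[
\{\xi'\in X:L_{\xi'}(\phi_1)=\dots=L_{\xi'}(\phi_h)=0\}.
\]
Since $X$ is second countable, it has only countably many isolated points in this sense.

\begin{theorem}\label{isolated}
Every minimal relation is isolated.
\end{theorem}

\begin{proof}
Let $\xi$ be a minimal relation, and let $\mathcal K$ be the $A$-module of test functions killed by $L_\xi$. Then $1\in\mathcal K$. The test functions $\chi$ with $\chi\mathcal K\subset\mathcal K$ therefore form an $A$-algebra $\mathcal S\subset\mathcal K$.

Suppose that $\xi$ is not isolated. As $\mathcal K$ is countable, there is a sequence of points $\xi'\ne\xi$ tending to $\xi$ such that, for each $\phi\in\mathcal K$, eventually $L_{\xi'}(\phi)=0$. We omit the index of the sequence, and all limits are taken along it. Put $W=\min_jW(\bd_j'-\bd_j)$. Let $P$ be the largest power of $p$ which is at most $W$ and divides every $s_i'-s_i$. Then $P$ is finite and $P\to\infty$.

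After passing to a subsequence, we may assume that the $\epsilon_i=(s_i'-s_i)/P$ converge in $\ZZ_p$ and that the $P$-th power map on $\FF_q$ is fixed. Each $\psi_l$ and each $\psi_l^P$ is then eventually fixed. From now on $\epsilon_i$ and $\psi_l$ denote the limits. We may also assume that $W/P$ is either a finite constant or tends to infinity (the value $\infty$ being allowed).

\emph{Suppose that $W/P=R$ is a finite constant.} Then $m\ge2$, so we are in case (b). Let $l_0$ be the first position at which some $\bd_j'$ differs from $\bd_j$. Then $l_0\to\infty$ and $q^{l_0}\le W\le2Bq^{l_0}$. Apply Lemma~\ref{gamma} to each $\bd_j'-\bd_j$. The resulting $\alpha_j,\beta_j,\gamma_j$ range over a finite set, so we may assume that they are fixed. We regard them as test functions $\alpha,\beta,\gamma$ depending only on $j$. We have $\alpha_1=\beta_1=0$, while $(\alpha_j,\beta_j)\ne(0,0)$ for some $j$. The lemma now reads
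\[
\eta=1-\alpha\sum_{q\le q^t\le R}\varpi^{(R-R/q^t)P}
-\varpi^{RP}(\alpha\Theta+\beta+\gamma)+o(\varpi^{RP}),
\]
where $\Theta=\sum_{R<q^t\le q^{l_0}}\theta^{RP/q^t}$ has degree between $P/q$ and $P/2$. Since $\psi_0=1$, for $N\ge R+2$ we get
\[
\eta\sum_{l<N}\psi_l^P\varpi^{lP}
=\sum_{l<R}\chi_l\varpi^{lP}-\alpha\,\Theta\varpi^{RP}+(\chi_R-\beta)\varpi^{RP}+o(\varpi^{RP}),
\]
with fixed $\FF_q$-valued test functions $\chi_l$.

Insert this in \eqref{taylor} for $\phi\in\mathcal K$. The left side is eventually zero. Each of the sequences
\[
1,\ \varpi^P,\ \dots,\ \varpi^{(R-1)P},\ \Theta\varpi^{RP},\ \varpi^{RP}
\]
is negligible compared with the preceding one, so all their coefficients vanish. In particular $L_\xi(\phi\alpha)=L_\xi(\phi(\chi_R-\beta))=0$. Thus $\mathcal S$ contains $\alpha$ and $\chi_R-\beta$, and hence also
\[
(\chi_R-\beta)-(\chi_R-\beta)^q=\beta^q-\beta .
\]
A nonzero $\beta_j$ is nonconstant, so $\beta_j^q\ne\beta_j$. Hence $\mathcal S$ contains a nonzero function $\sigma$ of $j$ alone with $\sigma(1)=0$. A suitable polynomial in $\sigma$ over $A$ is a nonzero multiple of the indicator function of $\{j:\sigma(j)=0\}$. Applying $L_\xi$ to it, we find that a proper nonempty subsum of $\sum_jM_j(\xi)$ vanishes. This contradicts (b).

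\emph{Suppose that $W/P\to\infty$.} By the choice of $P$, some $\epsilon_i$ is a unit. By Lemma~\ref{gamma}, $\eta=1+O(\varpi^{NP})$ for every $N$. For $\phi\in\mathcal K$ and every large $N$, \eqref{taylor} becomes
\[
\sum_{l<N}L_\xi(\phi\psi_l^P)\varpi^{lP}=O(\varpi^{(N-1)P}).
\]
Hence $L_\xi(\phi\psi_l^P)=0$ for all $l$, that is, $\psi_l^P\in\mathcal S$. As $\psi_l$ is $\FF_q$-valued, it is a power of $\psi_l^P$. Therefore $L_\xi$ kills every polynomial in the $\psi_l$.

In case (a), the map $u\mapsto u^{\epsilon_1}$ permutes $U/U_N$. Every $\FF_q$-valued function on $U/U_N$ is then a polynomial in the $\psi_l$. So $\mu_N(T_1,s_1)=0$ for all $N$, contrary to Lemma~\ref{nonzero}.

In case (b), we use that $\sum_i\epsilon_i\lambda_r(u_i)=\lambda_r(\prod_iu_i^{\epsilon_i})$ is a polynomial in the $\psi_l$. Since $\lambda_r$ is a homomorphism, for $N>r$ its value on $\mu_N(T,s)^b$ is $bZ(T,s)^{b-1}Z_r(T,s)$. Therefore
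\[
\sum_i\frac{\epsilon_i\sum_jb_{ij}M_j(\xi)}{Z(T_i,s_i)}\,Z_r(T_i,s_i)=0\qquad\text{for all }r\ge1 .
\]
By (b), each sum $\sum_jb_{ij}M_j(\xi)$ is nonzero. As some $\epsilon_i$ is a unit, this contradicts Theorem~\ref{jacobian}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
There is a countable set $\Xi\subset\ZZ_p$, containing $\ZZ$ and satisfying $py\in\Xi\Leftrightarrow y\in\Xi$, with the following property. Let $\mathcal E$ be the field generated over $\bar k$ by
\[
\{y!:y\in\ZZ_p\}\ \cup\ \{\zeta(x,y):x\in\bar k^\times,\ y\in\Xi\}.
\]
Then the family
\[
\zeta(x,y),\qquad x\in\bar k^\times,\quad y\in\ZZ_p^\times\setminus\Xi,
\]
is algebraically independent over $\mathcal E$.
\end{theorem}

\begin{proof}
There are countably many patterns with all $T_i$ and $c_j$ in $\bar k$. Let $\Xi_0$ consist of the integers and of the coordinates $s_i$ of all isolated points of these patterns. It is countable. Put
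\[
\Xi=\ZZ_p\cap\{-p^ls:l\in\ZZ,\ s\in\Xi_0\}.
\]
We have $\zeta(x,0)=1$. By \eqref{frob}, any other value with $x\in\bar k^\times$ is a power of a value whose exponent is a unit. So if the theorem fails, the hypothesis of Lemma~\ref{reduce} holds with $F=\bar k$, all $T_i\in\bar k^\times$, and $-s_1\notin\Xi$. The resulting minimal relation is isolated by Theorem~\ref{isolated}. Thus $P_1s_1\in\Xi_0$, a contradiction.
\end{proof}

Call two points \emph{Frobenius equivalent} if one is obtained from the other by iterating $(x,y)\mapsto(x^p,py)$.

\begin{corollary}\label{degree}
Let $w,\ell\in\NN$. Let $\Sigma$ be a finite subset of $\bar k^\times\times(\ZZ_p\setminus\Xi)$ which meets exactly $n$ Frobenius equivalence classes. Then the field generated over $E_{w,\ell}$ by the $\zeta(x,y)$ with $(x,y)\in\Sigma$ has transcendence degree
\[
w-\Bigl\lfloor\frac wp\Bigr\rfloor-\Bigl\lfloor\frac w{q-1}\Bigr\rfloor
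+\Bigl\lfloor\frac w{p(q-1)}\Bigr\rfloor+\ell+n
\]
over $\bar k$.
\end{corollary}

\begin{proof}
By Carlitz's formula, $\zeta_C(q-1)\in k^\times\tilde\pi^{q-1}$. So every element of $E_{w,\ell}$ is algebraic over $\mathcal E$. Each class contains exactly one point whose exponent is a unit. Now combine \eqref{frob}, \eqref{cpty} and Theorem~\ref{main}.
\end{proof}

\subsection{Application to explicit exponents}
To treat a given exponent, we show directly that a relation involving it cannot be isolated. This needs a lower bound for polynomials in the numbers studied in \cite{CPTY10}.

Fix $w$ and $\ell$. Let $\mathcal R$ be the ring of series $f=\sum_lf_l(t)\varpi^l$ in $\FF_q[t]((\varpi))$ with $\deg f_l\le l/2+O(1)$. Such a series can be evaluated at $t=\theta$. Let $f^{(h)}$ be the series obtained by replacing $\varpi$ by $\varpi^{q^h}$. For integers $1\le i\le\ell$, $n\ge1$ and $0\le j<nq/(q-1)$, the series
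\[
\Omega_i=\prod_{l\ge0}\bigl(1-t\varpi^{q^{i+\ell l}}\bigr),\qquad
\mathcal L_{n,j}=\sum_{l\ge0}\frac{\theta^{jq^l}}{\prod_{h=1}^l(t-\theta^{q^h})^n}
\]
belong to $\mathcal R$.

We use the following result \cite[Thms.~3.3.1, 3.3.2, 4.1.6 and Sec.~4.2; Cor.~3.2.2 for $q=2$]{CPTY10}. \emph{There is a finite set $\mathcal J$ of pairs $(n,j)$ such that the numbers $\Omega_i(\theta)$, $1\le i\le\ell$, and $\mathcal L_{n,j}(\theta)$, $(n,j)\in\mathcal J$, are algebraically independent over $\bar k$, and every element of $E_{w,\ell}$ is algebraic over the field they generate over $\bar k$.}

Put $\Omega=\Omega_1\cdots\Omega_\ell$. Let $\omega$ be the tuple of values at $t=\theta$ of the $\Omega_i$ and of the $\Omega^n\mathcal L_{n,j}$ with $(n,j)\in\mathcal J$. It has the same two properties. The next lemma is proved by the usual Pad\'e argument of Mahler's method; see \cite{AF26} for inequalities of this kind in characteristic zero.

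\begin{lemma}\label{measure}
Let $k'/k$ be a finite extension and $D\in\NN$. There is a constant $C$ with the following property. Let $H\ge1$, and let $Q$ be a nonzero polynomial over $k'$ of degree at most $D$. Suppose that its coefficients are integral over $A$ and that all their conjugates have absolute value at most $|\theta|^H$. Then $\ord Q(\omega)\le CH$.
\end{lemma}

\begin{proof}
The norm of $Q$ has coefficients in $A$ of degree $O(H)$, and each of its factors is $O(\theta^H)$ at $\omega$. So we may assume that $k'=k$. We have
\[
\Omega_i=(1-t\varpi^{q^i})\Omega_i^{(\ell)},\qquad
\Omega^n\mathcal L_{n,j}=\theta^j\Omega^n+(-\varpi^q)^n(\Omega^n\mathcal L_{n,j})^{(1)},
\]
and $\Omega=(1-t\varpi^q)\Omega^{(1)}$. Give $\Omega_i$ weight $1$ and $\Omega^n\mathcal L_{n,j}$ weight $n\ell$. Let $\Psi\in\mathcal R^N$ be the column of all monomials in these series up to a weight which is large enough to include those of degree at most $D$. Then $\Psi=\Phi\Psi^{(\ell)}$ for a triangular matrix $\Phi$ over $\FF_q[t,\theta,\varpi]$. Its diagonal entries are, up to sign, products of powers of $\varpi$ and of the $1-t\varpi^{q^i}$. So every $\Phi^{(\ell h)}(\theta)$ with $h\ge0$ is invertible.

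Write $Q(\omega)=v\Psi(\theta)$ with a nonzero row $v$ over $A$. For $Y=q^{\ell h}\ge H$ we have
\[
Q(\omega)=v'\Psi^{(\ell h)}(\theta),\qquad
v'=v\,\Phi(\theta)\Phi^{(\ell)}(\theta)\cdots\Phi^{(\ell h-\ell)}(\theta)\ne0 .
\]
The entries of $v'$ are Laurent polynomials in $\theta$ with exponents in $[-C_0Y,C_0Y]$, where $C_0\in\NN$ depends only on $\Phi$. Put $M=2C_0+1$.

Consider the pairs $a\in\FF_q[t,\theta]$, $\mathbf p\in\FF_q[t,\theta]^N$ such that
\[
a\Psi-\mathbf p\in\varpi^M\FF_q[t][[\varpi]]^N.
\]
The existence of $\mathbf p$ imposes finitely many $\FF_q[t]$-linear conditions on $a$, so $\deg_\theta a$ can be arbitrarily large. We claim that the vectors $\mathbf p$ span $\FF_q(t,\theta)^N$. Otherwise they are all killed by a row $v_0$ over $\FF_q[t,\theta]$ which is not divisible by $t-\theta$. Evaluation at $t=\theta$ shows that $v_0\Psi\ne0$. But $a\,v_0\Psi=v_0(a\Psi-\mathbf p)$ has $\varpi$-adic order bounded below, which is impossible for large $\deg_\theta a$.

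Fix $N$ such pairs with linearly independent vectors $\mathbf p$. For large $h$ the vectors $\mathbf p^{(\ell h)}(\theta)$ are still independent, so one of them has $v'\mathbf p^{(\ell h)}(\theta)\ne0$. For this pair,
\[
a^{(\ell h)}(\theta)Q(\omega)=v'\mathbf p^{(\ell h)}(\theta)+v'(a\Psi-\mathbf p)^{(\ell h)}(\theta).
\]
The first term on the right has order at most $C_0Y$. The second has order at least $(M-C_0)Y-O(1)$, which is larger once $h$ exceeds a constant. Hence $\ord Q(\omega)\le C_0Y+\deg a^{(\ell h)}(\theta)=O(Y)$. The least admissible $h$ has $Y=O(H)$.
\end{proof}

\begin{theorem}\label{explicit}
Let $h_\nu<h_\nu'$ be positive integers with
\[
h_\nu\to\infty,\qquad h_\nu'-h_\nu-\log_ph_\nu\to\infty .
\]
Let $\mathcal Y$ be the set of $s\in\ZZ_p$ whose base $p$ digits in the positions $h_\nu\le l<h_\nu'$ vanish for all large $\nu$. Then the family
\[
\zeta(x,-s),\qquad x\in\bar k^\times,\quad s\in(\mathcal Y\cap\ZZ_p^\times)\setminus\ZZ,
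\]
is algebraically independent over the field generated over $\bar k$ by all $\zeta_C(n)$, $n\in\NN$, and all $y!$ with $y\in(\QQ\cap\ZZ_p)\cup\mathcal Y$.
\end{theorem}

\begin{proof}
Finitely many Carlitz zeta values and gamma values at rational arguments are algebraic over a single $E_{w,\ell}$ \cite[Sec.~3.1]{CPTY10}. So if the theorem fails, Lemma~\ref{reduce} applies with $F=\bar k(\omega)$, with $T_i\in\bar k^\times$, with $s_i\in\mathcal Y\setminus\ZZ$, and with gamma arguments in $\mathcal Y$. Let $\xi$ be the resulting minimal relation. We may assume that $c_j\in\bar k[\omega]$.

Define $\xi_\nu$ by the same formulas as $\xi$, after replacing each $s_i$ and each gamma argument by its least non-negative residue modulo $p^{h_\nu}$. If $B$ is chosen large enough, then $\xi_\nu\in X$. We have $\xi_\nu\to\xi$, and $\xi_\nu\ne\xi$ because $s_1\notin\ZZ$.

Let $\phi$ be a test function with $L_\xi(\phi)=0$. For large $\nu$ the residues agree with the original numbers modulo $p^{h_\nu'}$. By \eqref{taylor} and Lemma~\ref{gamma},
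\begin{equation}\label{small}
\ord L_{\xi_\nu}(\phi)\ge p^{h_\nu'}/(2q)-O(1).
\end{equation}
Put $H_\nu=h_\nu p^{h_\nu}$. The exponents in $\xi_\nu$ are non-negative integers of size $O(p^{h_\nu})$. By the last assertion of Lemma~\ref{power}, only degrees $d=O(h_\nu)$ contribute to the corresponding $\mu_N$. Their coefficients are thus polynomials over $\FF_q$ in $T_i$ and $\varpi$ of degree $O(H_\nu)$. The gamma monomials in $\xi_\nu$ are quotients of polynomials in $\varpi$ of degree $O(H_\nu)$.

Hence there is a nonzero $a_\nu\in A$ with $a_\nu L_{\xi_\nu}(\phi)=Q_\nu(\omega)$ and $\deg a_\nu=O(H_\nu)$, where $Q_\nu$ either is zero or satisfies the hypotheses of Lemma~\ref{measure} with fixed $k'$ and $D$ and with $H=O(H_\nu)$. Since $p^{h_\nu'}/H_\nu\to\infty$, that lemma and \eqref{small} force $L_{\xi_\nu}(\phi)=0$ for large $\nu$. So $\xi$ is not isolated, contrary to Theorem~\ref{isolated}.
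\end{proof}

\begin{remark}
The example in the introduction is the case $h_\nu=\nu^2+1$, $h_\nu'=(\nu+1)^2$. Moreover, almost every $s\in\ZZ_p$ lies in some set $\mathcal Y$. To see this, fix $C\in\NN$ and cut the positive digit positions into consecutive blocks, the block starting at $h$ having length $\lceil\log_ph\rceil+C$. The $j$-th block vanishes with probability $\gg1/(j\log j)$, and these events are independent. By the Borel--Cantelli lemma, almost surely infinitely many blocks vanish, for every $C$.
\end{remark}

\begin{remark}
If $y\notin\Xi$, or if $-y\in\mathcal Y\setminus\ZZ$ for some $\mathcal Y$, then by \eqref{frob} and the two theorems $\zeta(x,y)$ is transcendental for every $x\in\bar k^\times$. In particular all zeros of $\zeta(\cdot,y)$ in $\CI^\times$ are transcendental. To prove Theorem~\ref{main} with $\Xi=\ZZ$, it would suffice to show that the exponents in a minimal relation over $\bar k$ are integers. The truncation used above does not reach rational exponents: their truncation at position $h$ gives an approximation of order about $p^h$, whereas our bound for its height is about $hp^h$.
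\end{remark}

\end{document}
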